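# Stars of Quasi-Regular Tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hales began his proof of the Kepler conjecture by showing that a Delaunay star made of quasi-regular tetrahedra scores less than 8 points. His argument combines several dozen machine-verified inequalities with a classification of triangulations. We give a proof that uses neither. Concavity reduces the inequalities we need to short tables that can be checked on a pocket calculator, and two counting arguments finish the proof.

**Contents:** 1. Introduction, 2. The Estimates, 3. Combinatorics, 4. Proof of the Theorem, 5. Angles, 6. Compression, 7. Voronoi Cells.

## Section 1. Introduction

Hales's approach to the Kepler conjecture attaches a score to the star of simplices around each center of a packing of unit balls. The conjecture follows if no star outscores those of the face-centered cubic packing. The first case was settled in [H1], and the purpose of this paper is to give a simpler proof of it.

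Set $L=2.51$. A *quasi-regular tetrahedron* $S$ is a simplex whose edges all have lengths in $[2,L]$. One vertex is placed at the origin, and $\operatorname{sol}(S)$ is the solid angle there. We use the constants
$$\theta=\arccos\tfrac13\approx1.230959,\qquad \omega=3\theta-\pi\approx0.551286,$$
$$\delta=\delta_{oct}=(\pi-2\omega)/\sqrt8\approx0.720903,\qquad pt=2\omega-\pi/3\approx0.0553736.$$

The *compression* $\Gamma(S)$ is one third of the sum of the four solid angles of $S$, minus $\delta\operatorname{vol}(S)$. When $S$ contains its circumcenter, let $\hat S_0$ be the set of points of $S$ whose nearest vertex is the origin, and put
$$\operatorname{vor}(S)=\tfrac43\operatorname{sol}(S)-4\delta\operatorname{vol}(\hat S_0).$$
For other $S$, this function of the edge lengths is continued analytically. The *score* $\sigma(S)$ is $\Gamma(S)$ if the circumradius of $S$ is at most $1.41$, and $\operatorname{vor}(S)$ otherwise. The score of a star is the sum of the scores of its tetrahedra.

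**Theorem 1** (Hales). *Every Delaunay star that consists only of quasi-regular tetrahedra has score less than $8\,pt$.*

The tetrahedra of such a star cut out a triangulation of the unit sphere at the origin. We use nothing else about the star.

The proof has two cases. Suppose first that there is a vertex of degree at least seven, or a pair of nonadjacent vertices of degree six. The angles at these vertices are small, which forces edges to be long, and one discharging argument bounds the score for any number of vertices. In the remaining case there are at most twelve vertices. The average solid angle is then large, and a linear inequality between score and solid angle nearly suffices. The rest is gained where long edges meet short ones.

The proof in [H1] restricts the triangulation by nine conditions and a delicate theorem on quadrilaterals, classifies the triangulations that survive, and treats the last one separately. Its inequalities are verified by interval arithmetic, one of them on over two million cells. The theorem is quoted unchanged in [FH]. The later treatments [H2], [H3], [H4] of the Kepler conjecture also rely on machine verification, and I know of no earlier proof of Theorem 1 that avoids it.

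No lemma of [H1] is assumed here, but several ideas come from it:

- summing inequalities that are linear in the angles;
- sorting tetrahedra by the lengths of their edges;
- minimizing a separately concave function at the corners of a box, which is done there for polynomials.

Lemma 7.3 is a slightly weaker form of [H1, 9.17], with a new proof. Lemma 3.2 adapts a count from Muder's appendix to [H1], and the case of one vertex of degree six is in [GM]. Section 7 uses the dissection of Rogers [R] and a convexity argument of Fejes Tóth [FT]. Discharging is a standard method for planar graphs. The main new tool is Lemma 6.1, a concavity property of the compression itself.

Section 2 states the estimates, and Sections 3 and 4 deduce the theorem. Sections 5–7 prove the estimates without using Sections 3 and 4.

## Section 2. The Estimates

Let $S$ have vertices $0,v_1,v_2,v_3$. Its *radial* edges have lengths $y_i=|v_i|$. Its *top* edges have lengths $y_4,y_5,y_6$, with edge $i+3$ opposite edge $i$. Let $\alpha_i$ be the dihedral angle along the $i$th radial edge, and put
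$$x_i=y_i^2,\qquad u_i=\frac{x_i-4}{L^2-4}\in[0,1],\qquad s=u_4+u_5+u_6.$$
For $v=v_i$ we also write $u_v=u_i$. We compare $S$ with the regular tetrahedron of edge 2 by means of
$$\ell=1-\sigma(S)/pt,\qquad z=\operatorname{sol}(S)-\omega.$$
Finally, set
$$P=0.81(u_1+u_2+u_3)+1.15s+0.41(u_1u_4+u_2u_5+u_3u_6),\qquad m=\min(2.37,P),$$
and for a top edge $vv'$ set
$$t(vv')=0.2(u_v+u_{v'}-u_vu_{v'})\in[0,0.2].$$
The next three propositions hold for every quasi-regular tetrahedron.

**Proposition 2.1.**

1. $\operatorname{sol}(S)>0.3$ and $z\le0.1637s$. In particular, $\operatorname{sol}(S)<1.05$.
2. $0.8638<\alpha_1<1.8745$.
3. If $u_1\le0.11$, then $\alpha_1-\theta\le0.416(u_4+u_1/3)$.
4. $7(\theta-\alpha_1)\le m+t(v_2v_3)$.

**Proposition 2.2.** $\ell+1.5z\ge m$.

Call a top edge *long* if its length exceeds $2.18$, and *short* otherwise. The threshold corresponds to $u\approx0.32712$. Call $S$ *mixed* if it has top edges of both kinds.

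**Proposition 2.3.** *The function $f=\ell-7.32z$ is nonnegative. If $S$ is mixed, then $f\ge0.185$. If all top edges are short, then $f\ge0.2s$.*

## Section 3. Combinatorics

Fix a star as in Theorem 1, and identify each tetrahedron with its spherical triangle. If the triangulation has $N$ vertices, it has $2N-4$ triangles, so
$$\sum z=4\pi-(2N-4)\omega.\tag{3.1}$$
The angles at each vertex add up to $2\pi$. By 2.1.2, every degree is at least four.

**Lemma 3.1.** *Every cycle of length three bounds a triangle of the triangulation.*

**Proof:** Together with the origin, the cycle spans a quasi-regular tetrahedron, so it bounds a region of area less than $1.05$. A vertex inside the region would lie on at least four triangles, of total area greater than $1.2$. ∎

In particular, no four vertices are pairwise adjacent.

**Lemma 3.2.** *If $N\ge13$ and no degree exceeds six, then there are two nonadjacent vertices of degree six.*

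**Proof:** Let $N_i$ be the number of vertices of degree $i$. Euler's formula gives $N=12+N_6-N_4$. Suppose that the vertices of degree six are pairwise adjacent. Then $N_4<N_6\le3$.

Fix a vertex $v$ of degree six. By Lemma 3.1, its neighbors form a hexagon without chords. Let $K$ be the subcomplex spanned by the remaining $N-7$ vertices, all of which have degree at most five. The open disk outside the hexagon deformation retracts onto $K$. So $K$ is contractible, and each of its blocks is an edge or a triangulated disk.

Say that a vertex of $K$ *owns* itself if it has degree four, and that it owns each adjacent vertex of degree four on the hexagon. No vertex has two owners. Consider a vertex of $K$ that is not a cut vertex and has $j\le2$ neighbors in $K$. Its other neighbors form a path on the hexagon, and the inner vertices of this path have degree four. It therefore owns $3-j$ vertices.

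Suppose that $K$ has more than one block. Consider an end block, and let $k$ be the number of vertices owned by its vertices other than the cut vertex.

- If the block is an edge or a triangle, then $k\ge2$.
- If it has four or five vertices, then $k\ge1$. Indeed, it has either an interior vertex, necessarily of degree four, or two *ears* (vertices with just two neighbors in the block).

Thus an end block has at least $6-2k$ vertices. Two end blocks give $N-7\ge11-2N_4$. But $N-7\le8-N_4$ and $N_4\le2$, a contradiction.

So $K$ is a disk. Let $j$ be the number of vertices of degree four on the hexagon. There are $11+N_6-j$ edges from the hexagon to $K$, and as many triangles between the two. Six of these triangles rest on the hexagon. The boundary of $K$ therefore has length
$$5+N_6-j\ \ge\ 5+N_6-N_4=N-7.$$
It follows that $j=N_4$ and that $K$ has no interior vertex. Then $K$ has two ears, so $N_4=2$ and $N_6=3$. Both vertices of degree four are adjacent to $v$, which was any one of the three vertices of degree six. This gives four pairwise adjacent vertices, a contradiction. ∎

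## Section 4. Proof of the Theorem

By Lemma 3.2, the next two propositions cover all stars.

**Proposition 4.1.** *If there is a vertex of degree at least seven, or a pair of nonadjacent vertices of degree six, then the score is less than $8\,pt$.*

**Proof:** Extend the given vertex or pair to a maximal set $I$ of pairwise nonadjacent vertices of degree at least six. The *rim* of $v\in I$ is the cycle formed by its $d_v$ neighbors. A triangle is *inner* if it has a vertex in $I$, and *outer* otherwise. A vertex is *free* if it is neither in $I$ nor on a rim. Free vertices have degree at most five and lie only on outer triangles.

Give each triangle the charge $m$. Each outer triangle then makes the following payments.

- Across each of its edges $e$ that lies on a rim, it passes $t(e)$ to the inner triangle.
- To each of its free vertices $v_i$, it gives $\min(0.35,\ 0.81u_i+1.15u_{i+3})$.

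The payments total at most $P$, because $t(vv')\le0.2(u_v+u_{v'})$ and rim vertices are not free. They also total at most $0.6+1.05<2.37$. So outer triangles keep a nonnegative charge.

Every free vertex $v$ receives at least $0.35$. To see this, label it $v_1$ in each of its four or five triangles. If it received less, then $u_v<0.11$ and $\sum(u_4+u_1/3)<0.35/1.15$. By 2.1.3, its angles would add up to less than $5\theta+0.127<2\pi$.

Let $E$ be the number of edges that lie on two rims. By 2.1.4, the inner triangles end with a total charge of at least
$$\sum_{v\in I}7(d_v\theta-2\pi)-0.4E.$$
A vertex on $n\ge2$ rims meets at most $n\le2(n-1)$ of these $E$ edges. Hence the rims contain at most $\sum d_v-E$ distinct vertices, and at least $N-|I|-\sum d_v+E$ vertices are free. Since $2E\le\sum d_v$,
$$\sum m\ \ge\ 0.35N+\sum_{v\in I}\bigl(7(d_v\theta-2\pi)-0.35-0.375d_v\bigr).$$
The summand exceeds $5.117$ for $d_v=6$, and exceeds $13$ for $d_v\ge7$. So $\sum m>0.35N+10.23$. By Proposition 2.2 and (3.1), the score in points is at most
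$$(2N-4)(1-1.5\omega)+6\pi-0.35N-10.23<7.93,$$
because $1-1.5\omega\approx0.17307$. ∎

**Proposition 4.2.** *If $N\le12$, then the score is less than $8\,pt$.*

**Proof:** If $N\le11$, then $\sum\ell\ge7.32(4\pi-18\omega)>18$, and the score is negative.

Let $N=12$, so that $\sum z\approx1.54066$. We must show that $\sum\ell>12$. For this it suffices that $\sum f\ge0.73$, which holds if four triangles are mixed. Assume that at most three are.

Color a triangle black if it has at least two long edges, and white otherwise. An edge between the two colors is either the only short edge of its black triangle or the only long edge of its white one. So there are at most three such edges. An even number of them meet at each vertex, so they are absent or form a cycle of length three. By Lemma 3.1, one color occurs at most once.

If at most one triangle is white, then at least sixteen have three long edges, and these have $m>1.12$. Proposition 2.2 gives $\sum\ell>17.9-1.5\sum z>12$.

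If at most one triangle is black, we use $\sum s\ge\sum z/0.1637>9.41$. The white triangles contribute more than $6.41$ to this sum. Among them, $j\le3$ are mixed, and each of these has $s<1.655$. The rest have only short edges. Therefore
$$\sum f\ge0.185j+0.2(6.41-1.655j)>0.84.\qquad∎$$

## Section 5. Angles

This section proves Proposition 2.1. A function is *multi-affine* if it is affine in each variable separately. We will often use the fact that a function that is concave in each variable separately attains its minimum over a box at a corner.

**5.1. Solid angles.** The cosines $c_1,c_2,c_3$ of the face angles at the origin lie in $[0.21,0.69]$. With $D=1-\sum c_i^2+2c_1c_2c_3$, we have the classical formulas
$$\operatorname{vol}(S)=\frac{y_1y_2y_3\sqrt D}6,\qquad \tan\frac{\operatorname{sol}(S)}2=\frac{\sqrt D}{1+c_1+c_2+c_3}.\tag{5.1}$$
The function $D-0.023(1+\sum c_i)^2$ is separately concave and is positive at the corners of $[0.21,0.69]^3$. So every point of $[2,L]^6$ gives a nondegenerate tetrahedron, and $\operatorname{sol}(S)>2\arctan\sqrt{0.023}>0.3$.

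Call a tetrahedron *tangent* if its radial edges have length 2.

**Lemma 5.2.** *If $S'$ is a tangent quasi-regular tetrahedron and $c_i(S)\ge c_i(S')$ for all $i$, then $\operatorname{sol}(S)\le\operatorname{sol}(S')$.*

**Proof:** We have
$$\frac{\partial\operatorname{sol}}{\partial c_1}=-\frac{1+c_1-c_2-c_3}{(1+c_1)\sqrt D}.$$
This is negative if $c_1$ is a largest cosine, and also if no cosine exceeds $1/2$. Lower the largest cosines until none exceeds $1/2$, and then lower each $c_i$ to $c_i(S')\le1/2$. ∎

Let $S^\circ$ be the tangent tetrahedron with the same top edges as $S$. Since $c_i(S)\ge1-x_{i+3}/8=c_i(S^\circ)$, we have $z(S)\le z(S^\circ)$.

Let $\bar c$ be the mean of the $c_i(S^\circ)$. The Gram matrix whose determinant is $D$ has trace 3 and an eigenvalue at least $1+2\bar c$. So $D\le(1+2\bar c)(1-\bar c)^2$. Thus $\operatorname{sol}(S^\circ)$ does not decrease when $x_4,x_5,x_6$ are replaced by their mean $x$. It then equals $3\arccos\frac{8-x}{16-x}-\pi$, whose derivative $6/((16-x)\sqrt{12-x})$ is increasing. The chord from $x=4$ to $x=L^2$ gives $z\le0.4911\,s/3$. This proves 2.1.1.

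**5.3. Upper bounds on dihedral angles.** Let $\rho_2,\rho_3$ be the distances of $v_2,v_3$ from the line through $0$ and $v_1$. Their coordinates along this line, measured from $v_1/2$, are $\zeta_2=(x_2-x_6)/2y_1$ and $\zeta_3=(x_3-x_5)/2y_1$. We have $|\zeta_i|<0.58$ and $4\le\rho_i^2+x_1/4\le L^2$, and
$$x_4=\rho_2^2+\rho_3^2-2\rho_2\rho_3\cos\alpha_1+(\zeta_2-\zeta_3)^2.\tag{5.2}$$
Hence $\cos\alpha_1\ge1-2x_4/(16-x_1)$, and so $\alpha_1<1.8745<\pi-\theta$. For $\alpha_1\ge\theta$ it follows that
$$\alpha_1-\theta\le\frac{1/3-\cos\alpha_1}{\sin\theta}\le\frac{2(L^2-4)(u_4+u_1/3)}{(16-x_1)\sin\theta}.$$
This gives 2.1.3.

**5.4. Lower bounds on dihedral angles.** It remains to prove 2.1.4, which implies $\alpha_1\ge\theta-2.57/7>0.8638$.

The right side of (5.2) increases with $\rho_2$, because
$$2\rho_2(\rho_2-\rho_3\cos\alpha_1)=x_4+\rho_2^2-\rho_3^2-(\zeta_2-\zeta_3)^2>4-2.31-1.35>0.$$
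The same holds for $\rho_3$. When $y_1$ increases, $\rho_2$, $\rho_3$ and $|\zeta_2-\zeta_3|$ do not increase. So $\alpha_1$ is increasing in $y_1$ and in $y_4$. Since $m$ is also increasing in these variables, we may assume that $y_1=y_4=2$.

We claim that $\alpha_1$ is then concave in $x_2$, and by symmetry in each of $x_3,x_5,x_6$. The cosines of the face angles at $v_1$ are
$$A=\frac{4+x_5-x_3}{4y_5},\qquad B=\frac{x_5+x_6-4}{2y_5y_6},\qquad C=\frac{4+x_6-x_2}{4y_6}.$$
They satisfy $0<A\le y_5/4$ and $0<C\le y_6/4\le B$. Put $\kappa=(A-BC)/\sqrt{(1-B^2)(1-C^2)}$. Differentiating
$$\cos\alpha_1=\frac{B-AC}{\sqrt{(1-A^2)(1-C^2)}}$$
twice, we find that $\partial^2\alpha_1/\partial C^2$ has the sign of
$$(3-2\kappa^2)\,C(A-BC)-B(1-C^2).$$

If $\kappa\le1/3$, the first term is at most $C\sqrt{(1-B^2)(1-C^2)}\le B(1-C^2)$.

If $\kappa>1/3$, then $3-2\kappa^2<2.8$, so it is enough that $2.8AC/(1+1.8C^2)\le B$. The left side increases with $A$ and $C$. For $A=y_5/4$ and $C=y_6/4$, the inequality reads
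$$2.8x_5x_6\le(x_5+x_6-4)(8+0.9x_6).$$
This is linear in $x_5$. It is clear for $x_5=4$, and for $x_5=L^2$ the difference is a quadratic in $x_6$ with negative discriminant. The claim follows.

Both $P+t$ and $2.37+t$ are multi-affine, so it suffices to check 2.1.4 when $y_2,y_3,y_5,y_6\in\{2,L\}$.

| edges of length $L$ | $\alpha_1$ | $7(\theta-\alpha_1)\le$ | $m+t\ge$ |
|---|---|---|---|
| none | $\theta$ | 0 | 0 |
| one | 1.08683 | 1.009 | 1.01 |
| two adjacent | 1.0743 or 1.0013 | 1.61 | 1.82 |
| two opposite | 0.86387 | 2.5697 | 2.57 |
| three or four | 0.9202 or 0.8987 | 2.33 | 2.57 |

This completes the proof of Proposition 2.1. ∎

## Section 6. Compression

This section proves Propositions 2.2 and 2.3 when the circumradius is at most $1.41$. For any quasi-regular tetrahedron, put $\ell_\Gamma=1-\Gamma/pt$. If $\Theta$ is the sum of the six dihedral angles, then
$$pt\cdot\ell_\Gamma=\delta\operatorname{vol}-\tfrac23\Theta+\text{constant}.$$

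**Lemma 6.1.** *Let $Q$ be multi-affine in the $u_i$. Each of the following functions attains its minimum over a box of edge lengths at a corner:*

(a) *$\ell_\Gamma+1.5z-Q$, provided that $0\le\partial Q/\partial u_i\le1.56$ on the box;*

(b) *$\ell_\Gamma-7.32z-Q$, restricted to tangent tetrahedra, provided that $|\partial Q/\partial u_i|\le0.7$ on the box.*

**Proof:** Vary one edge $y=\sqrt x$. Let $k$ be the length of the opposite edge, and let $\phi$ be the dihedral angle along it. Then $\phi$ increases with $x$. We show that both functions are concave in $\phi$.

*The derivatives.* Let the two faces along the variable edge have sides $y,p,q$ and $y,p',q'$, where $p$ and $p'$ share a vertex. For the first face put $g=p+q$, $r=p-q$, and
$$A=1+\frac{p^2-p'^2}{k^2},\quad B=1+\frac{q^2-q'^2}{k^2},\quad X=\frac{qA+pB}{2(g^2-x)},\quad Y=\frac{qA-pB}{2(x-r^2)}.$$
For the second face, exchange primed and unprimed letters. The sums below run over these two faces.

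By the spherical law of cosines, the dihedral angles along $p$ and $q$ have $\phi$-derivatives $-k(X+Y)$ and $-k(X-Y)$. Schläfli's formula [M] states that $\sum_{i=1}^6 y_i\,d\theta_i=0$ for the edge lengths and dihedral angles of a Euclidean tetrahedron. It gives the derivative of the angle along $y$, and hence
$$\Theta_\phi=1-\frac ky+k\sum\Bigl(\bigl(\tfrac gy-2\bigr)X+\tfrac ryY\Bigr).$$
Define $T=-k^{-1}d\Theta_\phi/dx$ and $Z=k^{-1}dz_\phi/dx$. The volume is a constant multiple of $\sin\phi$, and $x$ is affine in $\cos\phi$. So $F=pt\,(\ell_\Gamma+\lambda z-Q)$ satisfies
$$\frac1k\frac{dF_\phi}{dx}=-\frac\delta{12}+\Bigl(\frac23T+\lambda\,pt\,Z\Bigr)-\frac{pt}{L^2-4}\,\frac{\partial Q}{\partial u}\,\frac{\cot\phi}k.\tag{6.1}$$
Since $\delta/12>0.06$, it is enough to bound the last two terms together by $0.06$.

*A bound on $T$.* Put $\xi=g/y\in[4/L,L]$ and $G(\xi)=(\xi^3-3\xi+4)/(\xi^2-1)^2$. Differentiation gives
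$$T=-\frac1{2y^3}+\sum\bigl((qA+pB)\kappa_1+(qA-pB)\kappa_2\bigr),\qquad \kappa_1=\frac{G(\xi)}{4y^4},\quad \kappa_2=\frac{r(3x-r^2)}{4y^3(x-r^2)^2}.$$
To estimate one summand we may assume that $0\le r\le0.51$. We have $0<A\le p^2/4$ and $q^2/4-0.5751\le B\le q^2/4$. So the summand is at most
$$\tfrac14pqg\,\kappa_1+\tfrac14pqr\,\kappa_2+0.5751\,p\max(0,\kappa_2-\kappa_1).\tag{6.2}$$

The function
$$\xi^3G=\xi^2-1+\frac1{\xi-1}+\frac1{2(\xi-1)^2}+\frac3{\xi+1}-\frac3{2(\xi+1)^2}$$
is convex. Its values at $4/L$, $2$ and $L$ are $5.577$, $5.333$ and $6.915$, so $\xi^3G\le2.8\max(2,\xi)$. Hence the first term of (6.2) is at most $\xi^3G/(64y)\le0.22/y^2$.

Next, $\kappa_2\le0.42r/y^4$ and $pqr^2\le1.306$, so the second term is at most $0.138/y^4$. Since $G$ decreases, $\kappa_1\ge0.1093/y^4$, so the third term is at most $0.152/y^4$. Therefore
$$T\le0.44y^{-2}-0.5y^{-3}+\epsilon y^{-4},\tag{6.3}$$
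with $\epsilon=0.58$. In case (b), one face has $r=0$ and the other has $B=q^2/4$, so we may take $\epsilon=0.138$. In both cases the right side of (6.3) decreases in $y$.

*A bound on $Z$.* Since $g\ge4$,
$$0\le \frac X{g^2-x}\le\frac{g^3}{32(g^2-x)^2}\le\frac2{(16-x)^2}<0.0213.$$
If $y$ is a top edge, then $z_\phi=1-2kX$, where $X$ belongs to the face through the origin. So $-4/(16-x)^2\le Z\le0$.

If $y$ is radial, let $p$ and $p'$ be the other radial edges. Then $z_\phi=\Theta_\phi-1+k\sum(X-Y)$, and
$$Z=-T+\sum\frac X{g^2-x}+\sum\frac{qA-pB}{2(x-r^2)^2}.$$
The two numbers $qA-pB$ have absolute value at most $2.09$. Their sum is
$$-(r+r')\bigl(1-(p-p')(q-q')/k^2\bigr)\le1.09.$$
Their coefficients are less than $0.0358$ and differ by at most $0.0045$. So the last sum is less than $0.05$, and $Z\le0.1-T$.

*Conclusion.* If $y\le2.2$, then $\cos\phi\ge1-2x/(16-k^2)>0$ by Section 5.3. In all cases $-0.314<\cot\phi<0.855$, by 2.1.2. We obtain these upper bounds for the last two terms of (6.1).

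| | $y\le2.2$ | $y\ge2.2$ |
|---|---|---|
| (a) | $0.058+0$ | $0.049+0.006$ |
| (b) | $0.051+0.008$ | $0.051+0.008$ |

Every sum is less than $0.06$. ∎

**Lemma 6.2.** *Every quasi-regular tetrahedron satisfies $\ell_\Gamma+1.5z\ge P$.*

**Proof:** By Lemma 6.1(a), we may assume that every edge has length $2$ or $L$. There are eleven such tetrahedra, and we evaluate them by (5.1). The first five are as follows.

| edges of length $L$ | $\ell_\Gamma$ | $(z,P)$ for each choice of origin |
|---|---|---|
| none | 0 | $(0,0)$ |
| one | 1.005 | $(0.1016,\ 1.15)$, $(-0.1246,\ 0.81)$ |
| two opposite | 2.512 | $(-0.0907,\ 2.37)$ |
| two adjacent | 2.227 | $(0.271,\ 2.3)$, $(-0.033,\ 1.96)$, $(-0.192,\ 1.62)$ |
| a triangle | 3.338 | $(0.491,\ 3.45)$, $(-0.125,\ 2.77)$ |

For the other six it suffices that $1.5z>-0.38$. With three edges of length $L$, $\ell_\Gamma$ is $4.13$ or $4.17$, and $P\le3.52$. With four, it is $6.08$ or $6.50$, and $P\le4.74$. With five or six, it is $8.84$ or $11.99$, and $P\le7.11$. ∎

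This gives Proposition 2.2 when $\sigma=\Gamma$.

**6.3. Proof of Proposition 2.3 when $\sigma=\Gamma$.** Write $f_\Gamma=\ell_\Gamma-7.32z$. We first show that
$$f_\Gamma(S)\ge\min\bigl(f_\Gamma(S^\circ),\,0.22\bigr).$$
Fix the top edges. By Lemma 6.1(a), $\ell_\Gamma+1.5z$ is least at a tetrahedron whose radial edges have lengths $2$ or $L$. If this tetrahedron is $S^\circ$, we use $z(S)\le z(S^\circ)$. Otherwise let $\mu=\min(u_4,u_5,u_6)$, so that $s\le2+\mu$. Lemma 6.2 and 2.1.1 give
$$f_\Gamma(S)\ge0.81+1.15s+0.41\mu-8.82(0.1637s)>0.22.$$

Since $0.22$ exceeds every bound claimed in Proposition 2.3, only $S^\circ$ remains. Formula (5.1) gives these values for tangent tetrahedra.

| top edges | $f_\Gamma$ | top edges | $f_\Gamma$ |
|---|---|---|---|
| $2,\ 2,\ 2$ | 0 | $L,\ 2.18,\ 2$ | 0.371 |
| $2.18,\ 2,\ 2$ | 0.189 | $L,\ 2.18,\ 2.18$ | 0.441 |
| $2.18,\ 2.18,\ 2$ | 0.359 | $L,\ L,\ 2$ | 0.241 |
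| $2.18,\ 2.18,\ 2.18$ | 0.501 | $L,\ L,\ 2.18$ | 0.209 |
| $L,\ 2,\ 2$ | 0.261 | $L,\ L,\ L$ | $-0.256$ |

Apply Lemma 6.1(b) to the boxes with sides $[2,2.18]$ and $[2.18,L]$. The choice $Q=0$ settles the mixed case, and $Q=0.2s$ settles the case of three short edges.

For three long edges, let $e_1,e_2$ be the first two elementary symmetric functions of the numbers $(L^2-x_i)/(L^2-2.18^2)$, $i=4,5,6$. Take
$$Q=-0.26+0.465e_1-0.24e_2.$$
Its corner values are $-0.26$, $0.205$, $0.43$ and $0.415$, so $f_\Gamma(S^\circ)\ge Q$. The top face has circumradius at most $1.41$, so $x_4+x_5+x_6\le9(1.41)^2$. This gives $0.65\le e_1\le3$. On this interval,
$$Q\ge-0.26+0.465e_1-0.08e_1^2>0.\qquad∎$$

## Section 7. Voronoi Cells

Throughout this section, $S$ has circumradius $c>1.41$. Let $\eta(\cdot,\cdot,\cdot)$ be the circumradius of a triangle with given sides. Our triangles are acute, so $\eta$ increases with each side.

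**Rogers simplices.** Take a face at the origin, with circumradius $b$, and one of its two radial edges, of length $2a$. Then
$$b\ge b_0(a):=\eta(2,2,2a)=2/\sqrt{4-a^2}.$$
Let $h$ be the distance from the plane of the face to the circumcenter of $S$, counted as positive on the side of $S$. Thus $b^2+h^2=c^2$. Put
$$p=\sqrt{b^2-a^2},\qquad\beta=\arctan\frac hp,\qquad\chi=\arctan\frac{ah}{cp}.$$

If $S$ contains its circumcenter, then $\hat S_0$ is the union of six simplices, one for each such face and edge. Each is spanned by the origin, the midpoint of the edge, and the circumcenters of the face and of $S$. Its volume is $aph/6$, and its dihedral angles along the edges at the origin are $\beta$, $\pi/2$ and $\pi/2-\chi$. So the two angles $\beta$ along a radial edge add up to $\alpha_i$, and
$$\sum\chi=\pi,\qquad\sum\beta=\pi+\operatorname{sol}(S),\qquad-\operatorname{vor}(S)=\sum W,\quad W=\tfrac23\delta aph-\tfrac43(\beta-\chi).$$
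By analytic continuation, these identities hold for all $S$.

Differentiating $W$ in $h$, with $a$ and $b$ fixed, gives
$$W=\tfrac23p\int_0^hJ\bigl(a,\sqrt{b^2+\tau^2}\bigr)\,d\tau,\qquad J(a,r)=\delta a-\frac2{r(a+r)}.\tag{7.1}$$
The function $J$ increases in both variables and is positive for $r\ge1.3$. Also
$$J(1,1.41)>0.132,\qquad J(a,r)\ge J(1,r)+0.94(a-1)\quad(r\le1.41).\tag{7.2}$$

For $b\le1.41$, let $W_0(a,b)$ be the value of $W$ at $c=1.41$ and $h=H(b):=\sqrt{1.41^2-b^2}$. Then $W\ge W_0$ whenever $h>0$. From the identity $\tan\frac{\beta-\chi}2=\frac{ph}{(a+b)(b+c)}$ we get
$$W_0(a,b)\ge w(a,b):=\tfrac23\sqrt{b^2-a^2}\;H(b)\Bigl(\delta a-\frac4{(a+b)(b+1.41)}\Bigr).$$
Each factor of $w$ is concave in $(a,b)$, so $w$ is log-concave where it is positive. If it is positive at the vertices of a convex polygon, its minimum over the polygon is attained at a vertex.

**Lemma 7.1.**

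1. *If $b_0(a)\le b\le1.385$, then $W_0(a,b)\ge W_0(1,b)$.*
2. *On any subinterval of $[2/\sqrt3,1.41]$, the function $W_0(1,b)$ is least at an endpoint. It is greater than $-0.0004$.*
3. *Let $\chi_0(b)$ be the value of $\chi$ for $a=1$, $c=1.41$ and $h=H(b)$. If $2/\sqrt3\le b\le1.326$, then $W_0(1,b)\ge0.0498-0.0642\chi_0(b)$.*

**Proof:** Write $W_0(a,b)=\frac23p_aH(b)I_a$, where $p_a=\sqrt{b^2-a^2}$ and $I_a$ is the mean of the integrand in (7.1). The mean $I_1$ increases with $b$ and is less than $0.122$ at $b=1.385$. From $b\ge b_0(a)$ we get
$$\frac{p_1-p_a}{p_a}\le\frac{(a-1)(2+a)}{2-a^2}\le7.66(a-1).$$
So (7.2) gives $p_aI_a\ge p_aI_1+0.122(p_1-p_a)\ge p_1I_1$. This is the first claim.

For $a=1$ and $c=1.41$, the angle $\chi_0$ decreases as $b$ increases, and
$$\frac{dW_0}{d\chi_0}=\frac43+\frac{b^2}c\Bigl(\frac{2\delta}3(2b^2-1-c^2)-\frac43\Bigr).$$
This is a convex quadratic in $b^2$, and it is about $-0.0736$ at $b^2=4/3$. Hence each of $W_0$ and $W_0+0.0642\chi_0$ first increases with $b$, and changes direction at most once. It remains to check endpoints. The pair $(W_0,\chi_0)$ is $(-0.00038,\,0.78239)$ at $b=2/\sqrt3$, is $(0.02596,\,0.37225)$ at $b=1.326$, and is $(0,0)$ at $b=1.41$. ∎

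**Lemma 7.2.** *Suppose that a face has $h=-d\le0$. Then*
$$b\ge\sqrt2,\qquad d\le\frac{b^2-2}{\sqrt{4-b^2}}<0.0726,\qquad2+\sqrt2\,d\le c^2<1.451^2,$$
*and every edge of the face is longer than $2.31$.*

**Proof:** The fourth vertex lies on a cap of the circumsphere, of height $c-d$, bounded by the circumcircle of the face. Take the meridian through this vertex, from the pole of the cap to the circle. The face is acute, so the end of the meridian is within $L/\sqrt2<2$ of some vertex $v$ of the face. The pole has distance $\sqrt{2c(c-d)}\le\sqrt2\,c$ from $v$.

A ball about $v$ of radius at most $\sqrt2\,c$ meets the sphere in a convex cap. Since the fourth vertex is at least $2$ from $v$, the pole must be too. Thus
$$4\le2c(c-d)=b^2+(c-d)^2.$$
The inequalities follow from this, together with $b^2=c^2-d^2\le L^2/3$. The last claim holds because $\eta(2.31,L,L)<\sqrt2$. ∎

**Lemma 7.3.** $\operatorname{vor}(S)<-0.097$, *and hence* $\ell>2.75$.

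**Proof:** Let $F$ be the face at the origin with the least $h$. Let $b$ be its circumradius, and let $y\ge y'$ be its radial edges.

Suppose that $b\le1.326$. By Lemma 7.2, all three faces then have $h>0$ and circumradius at most $1.326$. The expression $\sin\chi=(a/b)\sqrt{(c^2-b^2)/(c^2-a^2)}$ increases with $a$ and $c$, so $\sum\chi_0\le\sum\chi=\pi$. Lemma 7.1 gives
$$\sum W\ge6(0.0498)-0.0642\pi>0.097.$$

From now on, $b>1.326$. We use the following lower bounds. All rows after the first two are in units of $10^{-4}$.

| $2a$ | 2.11 | 2.2 | 2.28 | 2.4 | 2.46 | 2.51 |
|---|---|---|---|---|---|---|
| $b_a$ | 1.176 | 1.196 | 1.216 | 1.249 | 1.267 | 1.283 |
| $W_0(1,b_a)$ | 37 | 77 | 115 | 174 | 202 | |
| $w(a,b_a)$ | 181 | 290 | 352 | 378 | 361 | 332 |
| $w(a,1.326)$ | 376 | 450 | | | | 462 |
| $w(a,1.366)$ | 334 | 393 | | | | 446 |
| $w(a,1.385)$ | 275 | 321 | 353 | 379 | 380 | 374 |

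In the same units, $W_0(1,b)$ is at least $259$, $243$ and $204$ at $b=1.326$, $1.366$ and $1.385$. We have $b_a\le b_0(a)-0.001$ and $b_0''<2$, so the broken line through the points $(a,b_a)$ lies below the graph of $b_0$.

*The two other faces.* Let $F'$ share a radial edge of length $2a$ with $F$, and mark its data by primes. Along this edge $\beta'\ge\beta$ and $\beta+\beta'>0.8638$, so
$$h'=\sqrt{c^2-a^2}\,\sin\beta'>0.269>H(1.385).$$
Put $\tilde b=\min(b',1.385)$. By (7.1) and Lemma 7.1, $F'$ contributes at least $w(a,\tilde b)+W_0(1,\tilde b)$ to $\sum W$. We minimize each of these two terms over the trapezoids between the broken line and $b=1.385$. For $2a<2.11$ we use only Lemma 7.1. The result is this.

| shared edge at least | 2 | 2.11 | 2.2 | 2.28 | 2.4 |
|---|---|---|---|---|---|
| contribution at least | $-8$ | 218 | 367 | 467 | 534 |

*The face $F$, when $h>0$.* If $b\le1.385$, then $F$ contributes at least $w(y/2,b)+W_0(1,b)$, which we bound at the corners of a rectangle. If $1.385\le b\le1.41$, then by (7.1) it contributes at least
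$$\frac{H(b)}{H(1.385)}\bigl(w(y/2,1.385)+w(y'/2,1.385)\bigr).$$
For larger $b$ its contribution is positive.

*The face $F$, when $h=-d\le0$.* Lemma 7.2 applies. By concavity in $a$, we have $J(a,1.451)\le0.91(a-0.82)$. Also $p\le\sqrt{2.1001-a^2}$, and the maximum of $(a-0.82)\sqrt{2.1001-a^2}$ is less than $0.3153$. So $F$ contributes at least $-0.383d$.

The other two faces recover much of this, because $c$ exceeds $1.41$. For each of them $b'\ge1.216$. Also $\beta'>0.8638$, which gives $h'>0.48$ and $b'<1.385$. So the integral (7.1) extends beyond $H(b')$ by
$$h'-H(b')=\frac{c^2-1.41^2}{h'+H(b')}\ge\frac{0.0119+\sqrt2\,d}{1.51}.$$
On this range $pJ\ge p\,(0.132+0.94(a-1))$, by (7.2). This bound is log-concave in $(a,b')$ and increasing in $b'$. It exceeds $0.099$ at the points $(a,b_a)$ with $2a\ge2.28$, and it exceeds $0.091$ at $(1,1.216)$. Hence it exceeds $0.099$ for the shared edge and $0.091$ for the other radial edge. Crediting the surplus of both faces to $F$, we find that $F$ contributes at least
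$$\tfrac43(0.19)\,\frac{0.0119+\sqrt2\,d}{1.51}-0.383d\ \ge\ 0.0019-0.15d.$$
Here $d<0.0301$ if $b\le1.429$, and $d<0.0726$ always.

*The sum.* The inequality $b\le\eta(y,y',L)$ bounds $y$ and $y'$ from below. We use
$$\eta(2.2,2.11,L)<1.326,\qquad\eta(2.28,2.28,L)<1.366,\qquad\eta(2.4,2.4,L)<1.4087,$$
and the fact that $\eta(L,y',L)$ is less than $1.385$, $1.397$, $1.4087$, $1.429$ for $y'=2.11$, $2.2$, $2.28$, $2.4$, respectively.

| range of $b$ | $y\ge$ | $y'\ge$ | $F$ | all three faces |
|---|---|---|---|---|
| $[1.326,1.366]$, with $y\le2.2$ | 2.11 | 2.11 | 577 | 1013 |
| $[1.326,1.366]$, with $y\ge2.2$ | 2.2 | 2 | 636 | 995 |
| $[1.366,1.385]$ | 2.28 | 2 | 557 | 1016 |
| $[1.385,1.397]$ | 2.28 | 2.11 | 453 | 1138 |
| $[1.397,1.4087]$ | 2.28 | 2.2 | 154 | 988 |
| $[1.4087,1.429]$ | 2.4 | 2.28 | $-27$ | 974 |
| $b\ge1.429$ | 2.4 | 2.4 | $-90$ | 978 |

Every total exceeds $970$. ∎

**Lemma 7.4.** *If $z\ge0.375$, then $\ell\ge7.32z$.*

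**Proof:** The tangent tetrahedron with top edges $L,L,2.18$ has $z<0.3484$. If a face at the origin had $h\le0$, Lemma 7.2 would make the cosine of its angle at the origin greater than $0.409>1-2.18^2/8$. Lemma 5.2 would then give $z<0.3484$. So all three faces have $h>0$, and $0<\chi<\beta<\pi/2$ for all six simplices.

Each simplex has volume $a^3U(\beta,\chi)/6$, where
$$U(\beta,\chi)=\tan\beta\,\Bigl(\frac{\sin^2\beta}{\sin^2\chi}-1\Bigr).$$
The function $U$ is convex on this domain. Indeed, $U_{\chi\chi}>0$, and the Hessian determinant is $8B^2(C^2-1)(C^2-B^2)$, where $B=\sin\beta/\sin\chi$ and $C=\tan\beta/\tan\chi$ satisfy $1<B<C$. Since $a\ge1$, Jensen's inequality gives
$$\ell\ \ge\ 1+\frac1{pt}\Bigl(4\delta\,U\Bigl(\frac{\pi+\operatorname{sol}(S)}6,\frac\pi6\Bigr)-\frac43\operatorname{sol}(S)\Bigr).$$
The right side is convex in $z$. At $z=0.375$ it exceeds $2.75>7.32z$, and its derivative exceeds $11$. ∎

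**7.5. Proof of Propositions 2.2 and 2.3 when $\sigma=\operatorname{vor}$.** By Lemma 7.3 and 2.1.1,
$$\ell+1.5z>2.75+1.5(0.3-\omega)>2.37\ge m.$$
The inequality $f\ge0$ follows from Lemma 7.3 if $z\le0.375$, and from Lemma 7.4 otherwise. If $S$ has a short top edge, then $z<0.3484$ by Lemma 5.2, so $f>0.199$. This exceeds $0.185$, and it exceeds $0.2s$ when all top edges are short. ∎

All the estimates of Section 2 are now established, and the proof of Theorem 1 is complete.
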